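\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Quivers and relations]{Quivers and relations for $0$-Hecke and $0$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]\newtheorem{theorem2}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wH}{\widehat{H}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pa}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\begin{abstract}
We determine a minimal set of defining relations on the Gabriel quiver of the
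$0$-Hecke algebra of every finite Coxeter group. The arrows are products of
canonical primitive idempotents, and the relations come from explicit sums of
paths. The presentation deforms to the Hecke algebra over any complete
Noetherian local ring in which $q$ is not invertible. It also holds for
completed Hecke algebras of infinite Coxeter groups in which every pair of
generators satisfies a braid relation. By the same method we obtain the
Gabriel quiver and defining relations for the basic algebra of every
$0$-Schur algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and let $(W,S)$ be a finite Coxeter system with Coxeter
matrix $(m_{st})$. The $0$-Hecke algebra $H_0(W)$ is the $k$-algebra generated
by idempotents $\pi_s$, $s\in S$, subject to the braid relations. Norton
\cite{Norton} showed that its simple modules are one dimensional and indexed by
the subsets of $S$. So $H_0(W)$ is the quotient of the path algebra of its
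Gabriel quiver by an admissible ideal. The quiver was found by Duchamp, Hivert
and Thibon \cite{DHT} for symmetric groups and by Fayers \cite{Fayers} in general
(see also \cite{DHST}). To our knowledge, the ideal has been described
only in small cases.

The situation is similar for the $0$-Schur algebras $S_0(n,r)$. Jensen and Su
\cite{JS} and Deng and Yang \cite{DY} gave presentations of these algebras, and
Du, Jensen and Su \cite{DJS} treated other Coxeter types. The idempotents in
these presentations are not primitive, so they do not describe the basic algebras.
The basic algebra of $S_0(2,r)$ is identified in \cite{JS}, where it is shown to
be a preprojective algebra up to a simple block. Jensen, Su and Yang \cite{JSY}
computed Gabriel quivers with relations in further examples, among them
$S_0(3,5)$, $S_0(4,5)$ and $S_0(5,5)$.

The purpose of this paper is to find the relations in general. We begin with a
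quiver which is larger than the Gabriel quiver, but on which the relations have
a closed form. Let $\tQ$ have the subsets of $S$ as vertices, and one arrow
$g_{JI}:I\to J$ whenever $I\not\subseteq J$ and $J\not\subseteq I$. For distinct
$s,t\in S$, an \emph{$(s,t)$-step} is a path $I_0\to I_1\to\cdots\to I_l$ such that
$$I_0\cap\{s,t\}=\{t\},\qquad I_l\cap\{s,t\}=\{s\},\qquad
s\in I_1\cap\cdots\cap I_l.$$
Let $Y_{st}$ be the sum of all $(s,t)$-steps and all $(t,s)$-steps in the
completed path algebra $k\pa{\tQ}$.

\begin{theorem2}\label{A}
The algebra $H_0(W)$ is isomorphic to $k\pa{\tQ}$ modulo the relations
$Y_{st}^{\,m_{st}-1}=0$ for $s\neq t$.
\end{theorem2}

For an arrow $I\to J$ of $\tQ$, let $C(I,J)$ be the graph on the symmetric
difference $I\sd J$ in which $s\in J\setminus I$ is joined to
$t\in I\setminus J$ when $m_{st}=2$. Let $Q$ be the subquiver formed by all the
vertices and those arrows for which $C(I,J)$ has no edges. If $C(I,J)$ has
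$h+1\geq1$ connected components containing an edge, put $h(I,J)=h$. For all
other pairs of subsets put $h(I,J)=0$. Finally, call a pair $\{s,t\}$ with
$m_{st}\geq3$ \emph{critical} for $(I,J)$ if
\begin{itemize}
\item[i)] each of $I$ and $J$ contains exactly one of $s,t$, and they contain the
same one if and only if $m_{st}$ is odd;
\item[ii)] no element of $(I\sd J)\setminus\{s,t\}$ commutes with both $s$ and $t$.
\end{itemize}
The following is our main result.

\begin{theorem2}\label{B}
The algebra $H_0(W)$ is isomorphic to $k\pa{Q}$ modulo the admissible relations
listed in Theorem \ref{gabriel}. From $I$ to $J$ there is one relation for each
critical pair, and there are $h(I,J)$ further relations. This set of relations
is minimal.
\end{theorem2}

The relations of Theorem \ref{B} are components of those of Theorem \ref{A},
after a substitution for the arrows outside $Q$. The substitution has integer
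coefficients and is given by a recursion on path length, not by a closed formula.
A similar substitution gives the result for Schur algebras.

\begin{theorem2}\label{C}
The Gabriel quiver of $S_0(n,r)$ is the full subquiver of the quiver $Q$ of the
symmetric group $S_r$ on the subsets with at least $r-n$ elements. Its basic
algebra is defined by the relations in Theorem \ref{schur}.
\end{theorem2}

For $n\geq r$ this basic algebra is $H_0(S_r)$, and Theorem \ref{B} gives minimal
relations. For $n<r$ we do not determine which relations are redundant.

We prove all three theorems over a complete Noetherian local ring, with the Hecke
parameter $q$ in the maximal ideal. This includes $k[[q]]$, and $\mathbb{Z}_p$
with $q$ a power of $p$. In Theorems \ref{A} and \ref{B} the group may also be
infinite, provided that all $m_{st}$ are finite and the Hecke algebra is
completed. In affine type this describes the finite length supersingular modules
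over Iwahori--Hecke algebras in characteristic $p$ (Example \ref{affine}).

The proofs use primitive idempotents which are canonical but not orthogonal. We
recover the generators $\pi_s$ from their Gram matrix. Orthogonal idempotents
were constructed by other means in \cite{DHST}. The form of our dihedral
relations was suggested by the relations for $W$-graphs due to Stembridge
\cite{Stem} and Hahn \cite{Hahn}, which define a different algebra.

Section 1 fixes notation and Section 2 constructs the idempotents. Theorem
\ref{A} is proved in Section 3. In Section 4 we pass to the Gabriel quiver, and
in Section 5 we prove minimality. Section 6 contains examples, and Schur algebras
are treated in Section 7.

\section{Hecke algebras and their completions}

In this section we set up the algebras to be presented. From now on $(W,S)$ is a
Coxeter system with $S$ finite and all $m_{st}$ finite. Let $R$ be a complete
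Noetherian local ring with maximal ideal $\fn$ and residue field $k$, and let
$q\in\fn$. In complete algebras, all ideals, and their sums and products, are
understood to be closed.

The Hecke algebra $H$ is generated over $R$ by elements $T_s$ satisfying the braid
relations and $(T_s-q)(T_s+1)=0$. Put
$$\pi_s=\frac{T_s+1}{q+1},\qquad \zeta=\frac{q}{(q+1)^2},\qquad
\tau_m(y)=\sum_{0\leq 2j<m}(-\zeta)^j\binom{m-1-j}{j}y^{m-1-2j}.$$
Thus $\tau_2(y)=y$ and $\tau_3(y)=y^2-\zeta$, and $\tau_m(y)=y^{m-1}$ when $q=0$.
Write $(x,x')_l$ for the alternating product $xx'x\cdots$ with $l$ factors, and let
$$b_m(x,x')=\sum_{0\leq 2j<m}(-\zeta)^j\binom{m-1-j}{j}(x,x')_{m-2j}.$$
In the Hecke algebra of the infinite dihedral group, $(q+1)^mb_m(\pi_s,\pi_t)$ is
the sum of all $T_w$ with $w\leq(s,t)_m$ in the Bruhat order. This is the usual
formula for the dihedral Kazhdan--Lusztig basis. Hence $H$ is generated by the
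idempotents $\pi_s$ subject to
\begin{equation}\label{braid}
b_m(\pi_s,\pi_t)=b_m(\pi_t,\pi_s),\qquad m=m_{st}.
\end{equation}

Let $\fr$ be the ideal generated by $\fn$ and the commutators $[\pi_s,\pi_t]$.
Then $H/\fr$ is a product of copies of $k$, one for each $I\subseteq S$. The
corresponding character $\chi_I$ takes $\pi_s$ to $1$ if $s\in I$, and to $0$
otherwise. Let $\wH=\varprojlim H/\fr^N$, and write $\fr$ also for its radical.
On $H/\fn H$, multiplication by a commutator raises the filtration by length. So
if $W$ is finite, with longest element $w_0$, then
$\fr^{\ell(w_0)+1}\subseteq\fn H$ and $\wH=H$.

\begin{lemma}\label{onto}
Let $A$ and $A'$ be $R$-algebras, complete with respect to ideals $\fa$ and $\fa'$
containing $\fn$. Let $\alpha:A\to A'$ be a homomorphism with
$\alpha(\fa)\subseteq\fa'$ which induces an isomorphism $A/\fa\to A'/\fa'$ and a
surjection onto $A'/(\fa'^2+\fn A')$. Then $\alpha$ is surjective.
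\end{lemma}
\begin{proof}
We have $\fn A'\subseteq\alpha(\fa)+\fa'^2$, and so $\fa'=\alpha(\fa)+\fa'^2$.
Therefore the map of associated graded algebras is surjective.
\end{proof}

\begin{lemma}\label{piK}
There are idempotents $\pi_K\in\wH$, for $K\subseteq S$, such that
$\pi_\emptyset=1$, $\pi_{\{s\}}=\pi_s$ and
\begin{itemize}
\item[i)] $\chi_I(\pi_K)=1$ if and only if $K\subseteq I$;
\item[ii)] $\pi_L\pi_K=\pi_K=\pi_K\pi_L$ for $L\subseteq K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f\in\wH$ be an idempotent lifting the primitive idempotent of $\wH/\fr$ which
belongs to $\chi_S$. Let $b$ denote the element \eqref{braid}. Its two
expressions end in different generators, so $b\pi_s=b\pi_t=b$ and
$b[\pi_s,\pi_t]=0$. For $x\in\wH$ we have $fx(1-b)\in\fr$, and hence
$$fx[\pi_s,\pi_t]=fx(1-b)[\pi_s,\pi_t]\in f\fr^2.$$
Thus $f\fr\subseteq\fn f\wH+f\fr^2$, and completeness gives $f\wH=Rf$. In the
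same way $\wH f=Rf$. So $f$ is central, and every idempotent $x$ with
$\chi_S(x)=1$ satisfies $xf=f$.

Apply this to the parabolic system $(W_K,K)$, and let $\pi_K$ be the image in
$\wH$ of the resulting idempotent. Then i) is clear, and ii) follows from the
last assertion above.
\end{proof}

If $W_K$ is finite, then
$\pi_K=\sum_{w\in W_K}T_w\big/\sum_{w\in W_K}q^{\ell(w)}$.

\section{Primitive idempotents and their Gram matrix}

In this section we construct the elements of $\wH$ which will be our arrows. Say
that an idempotent has \emph{type} $I$ if $\chi_I$ is the only character $\chi_J$
which does not vanish on it.

Suppose we are given an idempotent $f_I$ of type $I$ for each $I$ in some set
$\mathcal{A}$ of subsets of $S$. Let $\ff$ be the row $(f_I)_{I\in\mathcal{A}}$
and $\ff^t$ the corresponding column. The Gram matrix $\Gamma=\ff^t\ff=(f_Jf_I)$
belongs to the matrix algebra $\bigoplus_{I,J\in\mathcal{A}}f_J\wH f_I$. It is
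invertible there, since it is the identity modulo $\fr$. The element
$E(\mathcal{A})=\ff\,\Gamma^{-1}\ff^t$ of $\wH$ satisfies
$$E(\mathcal{A})\,\ff=\ff,\qquad \ff^tE(\mathcal{A})=\ff^t,\qquad
E(\mathcal{A})^2=E(\mathcal{A}),$$
and $\chi_J(E(\mathcal{A}))=1$ exactly when $J\in\mathcal{A}$. When
$\mathcal{A}=\{I\mid I\supseteq K\}$ we write $\ff_K$ and $\Gamma_K$ for $\ff$ and
$\Gamma$.

\begin{proposition}\label{idem}
There are idempotents $f_I\in\pi_I\wH\pi_I$ of type $I$, for $I\subseteq S$, such that
\begin{itemize}
\item[i)] $f_If_J=0=f_Jf_I$ if $I\subsetneq J$;
\item[ii)] $\pi_K=\ff_K\Gamma_K^{-1}\ff_K^t$ for all $K\subseteq S$.
\end{itemize}
\end{proposition}
\begin{proof}
We use descending induction on $I$. Let $E=E(\{J\mid J\supsetneq I\})$ and define
$f_I=\pi_I-E$. By Lemma \ref{piK}, the $f_J$ with $J\supsetneq I$ lie in
$\pi_I\wH\pi_I$, and so does $E$. Hence $f_I$ is an idempotent of type $I$. For
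$J\supsetneq I$, both $\pi_I$ and $E$ fix $f_J$ on either side, which gives i).
It follows that $\Gamma_I$ is block diagonal, with one block equal to $f_I$. So
$\ff_I\Gamma_I^{-1}\ff_I^t=f_I+E=\pi_I$.
\end{proof}

The $f_I$ are determined by i) and ii). From now on let $\ff=\ff_\emptyset$ and
$\Gamma=\Gamma_\emptyset$, and put $H'=\bigoplus_{I,J}f_J\wH f_I$. We regard
$\Gamma_K^{-1}$ as an element of $H'$ by extending it by zero.

\begin{corollary}\label{theta}
The map $\ff_K:\bigoplus_{I\supseteq K}f_I\wH\to\pi_K\wH$ is an isomorphism of right
modules, with inverse $\Gamma_K^{-1}\ff_K^t$. In particular,
$\theta(x)=\ff x\Gamma^{-1}\ff^t$ defines an algebra isomorphism $H'\to\wH$, and
$\theta(\Gamma_K^{-1}\Gamma)=\pi_K$.
\end{corollary}
\begin{proof}
The first statement is Proposition \ref{idem} ii). The case $K=\emptyset$ shows
that $\theta$ is an isomorphism, and
$\theta(\Gamma_K^{-1}\Gamma)=\ff\,\Gamma_K^{-1}\ff^t=\pi_K$.
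\end{proof}

\section{A presentation by sums of paths}

In this section we prove Theorem \ref{A}. Let $F=R\pa{\tQ}$ be the algebra of
possibly infinite $R$-linear combinations of paths in $\tQ$. Paths are composed
from right to left, and $e_I$ is the trivial path at $I$. Let $\fm$ be the ideal
generated by $\fn$ and the arrows. For $x\in F$, let $\chi_I(x)\in k$ be the
coefficient of $e_I$ modulo $\fn$.

Let $X$ be the sum of all arrows, and put $G=1-X$ and
$e^K=\sum_{I\supseteq K}e_I$. The inverse of $e^KGe^K$ in $e^KFe^K$ is denoted by
$G_K^{-1}$. It is the sum of all paths whose vertices all contain $K$. Define
$$p_s=G_s^{-1}G=e^s-G_s^{-1}X(1-e^s),\qquad
\rho_{st}=b_m(p_s,p_t)-b_m(p_t,p_s),$$
where $m=m_{st}$. Each $p_s$ is an idempotent, and
\begin{equation}\label{ps}
e^sp_s=p_s,\qquad p_se^s=e^s,\qquad e^sGp_s=e^sG.
\end{equation}

Fix $s\neq t$. Let $\varepsilon_s=e^s(1-e^t)$, $\varepsilon_t=e^t(1-e^s)$ and
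$\varepsilon=\varepsilon_s+\varepsilon_t$. The element $Y=Y_{st}$ of the
introduction is
$$Y=-\varepsilon_sp_s\varepsilon_t-\varepsilon_tp_t\varepsilon_s.$$
We evaluate polynomials at $Y$ in the algebra $\varepsilon F\varepsilon$, so that
$Y^0=\varepsilon$.

\begin{lemma}\label{dihedral}
There are $\iota\in F\varepsilon$ and $\nu\in\varepsilon F$, both congruent to
$\varepsilon$ modulo $\fm$, such that $\nu\iota=\varepsilon$ and
$$\rho_{st}=(-1)^{m-1}\,\iota\,(\varepsilon_s-\varepsilon_t)\,\tau_m(Y)\,
(\varepsilon-Y)\,\nu.$$
In particular, $\rho_{st}$ and $\tau_m(Y_{st})$ generate the same ideal.
\end{lemma}
\begin{proof}
Let $e'=e^se^t$ and $e=e'+\varepsilon$. Since $eGe$ and $e'Ge'$ are invertible in
the corresponding corners of $F$, there is a decomposition of right modules
$$F=e'F\oplus M\oplus M',\qquad M=\{x\in eF\mid e'Gx=0\},\qquad
M'=\{x\in F\mid eGx=0\}.$$
Left multiplication by $p_s$ or $p_t$ is the identity on $e'F$ and zero on $M'$.
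So $\rho_{st}$ vanishes on these two summands. By \eqref{ps}, both $p_s$ and $p_t$
preserve $M$.

Identify $M$ with $eF/e'F=\varepsilon F$. Then $p_s$ acts as
$\varepsilon_s(\varepsilon-Y)$ and $p_t$ as $\varepsilon_t(\varepsilon-Y)$. Since
$\varepsilon_sY=Y\varepsilon_t$, the product $(p_s,p_t)_l$ acts as
$\varepsilon_s(-Y)^{l-1}(\varepsilon-Y)$. Hence $\rho_{st}$ acts as
$(-1)^{m-1}(\varepsilon_s-\varepsilon_t)\tau_m(Y)(\varepsilon-Y)$. Take for $\iota$
the inclusion of $M$ and for $\nu$ the projection onto $M$. The last statement
holds because $\varepsilon_s-\varepsilon_t$ and $\varepsilon-Y$ are units of
$\varepsilon F\varepsilon$.
\end{proof}

Let $\fJ\subseteq F$ be the ideal generated by the elements
$\tau_{m_{st}}(Y_{st})$ for $s\neq t$.

\begin{theorem}\label{paths}
There is an isomorphism $\phi:\wH\to F/\fJ$ with $\phi(\pi_s)=p_s$. Under the
identification $\theta:H'\simeq\wH$, its inverse takes $e_I$ to $f_I$ and
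$g_{JI}$ to $-f_Jf_I$.
\end{theorem}
\begin{proof}
By Lemma \ref{dihedral}, the $p_s$ satisfy \eqref{braid} modulo $\fJ$. This gives a
homomorphism $H\to F/\fJ$. It takes $\fr$ into $\fm$, so it extends to $\phi$,
and it induces an isomorphism $\wH/\fr\to F/\fm$.

Let $I\to J$ be an arrow, and choose $s\in J\setminus I$ and $t\in I\setminus J$.
Then $p_te_I=e_I$ and $e_Jp_t=0$, so
$$e_J[p_s,p_t]e_I=e_Jp_se_I\equiv-g_{JI}\pmod{\fm^2}.$$
As $[p_s,p_t]\in\fm$, this congruence still holds when $e_I$ and $e_J$ are
replaced by elements of the image of $\phi$ congruent to them modulo $\fm$. So
$\phi$ is surjective by Lemma \ref{onto}.

Define $\psi:F\to H'$ by $\psi(e_I)=f_I$ and $\psi(g_{JI})=-f_Jf_I$, each placed in
the appropriate matrix entry. By Proposition \ref{idem} i), $\psi(G)=\Gamma$. So
$\theta\psi(p_s)=\pi_s$ by Corollary \ref{theta}. Thus $\psi$ kills every
$\rho_{st}$, and therefore $\fJ$. Since $\theta\psi\phi$ is the identity, $\phi$
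is injective.
\end{proof}

Theorem \ref{A} is the case $R=k$, $q=0$ with $W$ finite.

\section{Relations on the Gabriel quiver}

In this section we discard redundant relations and then eliminate the arrows
outside $Q$. Put
$$r^{st}_{JI}=e_J\,\tau_{m_{st}}(Y_{st})\,e_I.$$
These elements generate $\fJ$. By parity, $r^{st}_{JI}=0$ unless condition i) in
the definition of a critical pair holds, where we now allow $m_{st}=2$. For
$m_{st}=2$ this condition says that $s$ and $t$ are joined in $C(I,J)$.

For each arrow $I\to J$ of $\tQ$ outside $Q$, let $C_0,\dots,C_h$ be the
components of $C(I,J)$ which contain an edge. Choose one edge $\{s_i,t_i\}$ in
each $C_i$, with $s_i\in J\setminus I$ and $t_i\in I\setminus J$.

\begin{lemma}\label{generate}
The ideal $\fJ$ is generated by the elements $r^{s_it_i}_{JI}$, for
$0\leq i\leq h$, together with the elements $r^{st}_{JI}$ for which $\{s,t\}$ is
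critical for $(I,J)$.
\end{lemma}
\begin{proof}
By completeness, it suffices to prove that for all $I,J$ the given elements span
$$N=e_J\big(\fJ/(\fm\fJ+\fJ\fm)\big)e_I.$$
For $x\in\fJ$, let $[x]$ be the class of $e_Jxe_I$ in $N$. Then
$[yxy']=\chi_J(y)\chi_I(y')[x]$ for $y,y'\in F$. By Lemma \ref{dihedral},
\begin{equation}\label{class}
[\rho_{st}]=\pm[r^{st}_{JI}],
\end{equation}
and these classes span $N$.

Suppose that $u\notin\{s,t\}$ commutes with $s$ and $t$. Then
$\rho_{us}=p_up_s-p_sp_u$, and similarly for $t$. Expand
$p_u\rho_{st}-\rho_{st}p_u$ by the Leibniz rule. The result is a sum of
two-sided multiples of $\rho_{us}$ and $\rho_{ut}$, and so
\begin{equation}\label{syz}
\big(\chi_J(p_u)-\chi_I(p_u)\big)[\rho_{st}]=c\,[\rho_{us}]+c'\,[\rho_{ut}]
\end{equation}
for some $c,c'\in k$. If $m_{st}\geq3$ and $\{s,t\}$ is not critical, then either
$[\rho_{st}]=0$, or there is such an element $u$ in $I\sd J$. In the second case
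\eqref{syz} expresses $[\rho_{st}]$ by classes of commuting pairs.

It remains to compare two edges $\{u,s\}$ and $\{u,t\}$ of $C(I,J)$ with a common
vertex. Suppose first that $u\in I\setminus J$, so that $s,t\in J\setminus I$.
Then $[\rho_{st}]=0$. In the Leibniz expansion, terms divisible by $\zeta$ vanish
in $N$. So do terms with a factor $p_s$ or $p_t$ to the right of the commutator.
Thus only the last letters of $(p_s,p_t)_m$ and $(p_t,p_s)_m$ contribute, and the
factors to their left act by $1$. These last letters are different, so
\eqref{syz} becomes $[\rho_{us}]=[\rho_{ut}]$. If $u\in J\setminus I$, the same
argument applies with first letters. Hence all edges in one component of
$C(I,J)$ give the same class up to sign.
\end{proof}

The element $r^{s_0t_0}_{JI}$ is the sum of all $(s_0,t_0)$-steps from $I$ to $J$.
It equals $g_{JI}$ plus longer paths. So there is an automorphism of $F$ which
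fixes the vertices and arrows of $Q$ and takes each remaining arrow $g_{JI}$ to
$r^{s_0t_0}_{JI}$. It follows that there is a continuous surjection
$$\sigma:F\to R\pa{Q}$$
which is the identity on $Q$ and whose kernel is generated by the
$r^{s_0t_0}_{JI}$. For an arrow outside $Q$ we have
\begin{equation}\label{recursion}
\sigma(g_{JI})=-\sum_\omega\sigma(\omega),
\end{equation}
where $\omega$ runs over the $(s_0,t_0)$-steps from $I$ to $J$ of length at least
two. Therefore $\sigma(g_{JI})$ involves only paths of length at least two, and
\eqref{recursion} computes its part of length $l$ from parts of smaller length.
Its coefficients are integers which do not depend on $R$ or $q$.

\begin{theorem}\label{gabriel}
The algebra $\wH$ is isomorphic to $R\pa{Q}$ modulo the following relations, where
$I$ and $J$ run over the subsets of $S$:
\begin{itemize}
\item[(R1)] $\sigma(r^{s_it_i}_{JI})$, for $1\leq i\leq h(I,J)$;
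\item[(R2)] $\sigma(r^{st}_{JI})$, for each pair $\{s,t\}$ which is critical for $(I,J)$.
\end{itemize}
Modulo $\fn$, these relations involve only paths of length at least two.
\end{theorem}
\begin{proof}
The kernel of $\sigma$ is contained in $\fJ$, so $F/\fJ\simeq R\pa{Q}/\sigma(\fJ)$.
Now apply Theorem \ref{paths} and Lemma \ref{generate}. In (R1), the only path of
length one in $r^{s_it_i}_{JI}$ is $g_{JI}$, which lies outside $Q$. In (R2), we
have $\tau_m(Y)\equiv Y^{m-1}$ modulo $\fn$, and $m\geq3$.
\end{proof}

For finite $W$ we recover the fact that $Q$ is the Gabriel quiver of $H_0(W)$
\cite{DHT,Fayers}. In this case all paths of length greater than $\ell(w_0)$ vanish
in $H_0(W)$. So $H_0(W)$ is also the quotient of the ordinary path algebra $kQ$ by
these paths and the truncations of (R1) and (R2).

\section{Minimality of the relations}

In this section let $R=k$ and $q=0$. We separate the relations (R2) by linear
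forms, which come from double cosets in a second Coxeter group.

We use three standard facts about a Coxeter group with parabolic subgroups $W_J$
and $W_I$ (see \cite{BB}). For a word $x$ in $S$, its Demazure product is the
element $w$ such that the product of the corresponding generators of the $0$-Hecke
algebra is $\pi_w$. Let $\underline{x}$ be the shortest element of $W_JwW_I$.
\begin{itemize}
\item If $x$ is a subword of $x'$, then $\underline{x}\leq\underline{x'}$ in the
Bruhat order.
\item Adding a letter of $J$ on the left of $x$, or a letter of $I$ on the right,
does not change $\underline{x}$.
\item If $d$ is the shortest element of $W_JdW_I$, then every element of this double
coset is a product $adb$, with $a\in W_J$ and $b\in W_I$, in which lengths add.
\end{itemize}

\begin{lemma}\label{form}
Let $\{s,t\}$ be critical for $(I,J)$, with $s\in J$. There is a continuous linear
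form $\varphi$ on $F$ such that, for all $y,y'\in F$,
$$\varphi(y\rho_{st}y')=\chi_J(y)\chi_I(y'),\qquad
\varphi(y\rho_{s't'}y')=0\ \text{ for }\{s',t'\}\neq\{s,t\}.$$
\end{lemma}
\begin{proof}
Let $m=m_{st}$. Let $W^\sharp$ be the Coxeter group obtained by replacing $m_{st}$
with $m+2$, and $H^\sharp$ its $0$-Hecke algebra. All Demazure products and
double cosets below are taken in $W^\sharp$. Consider the words $w_1=(s,t)_m$ and
$w_2=(t,s)_m$, and let $d$ be $w_1$ without its first and last letters. The word
$w_1$ begins in $J$ and ends in $I$. The words $d$ and $w_2$ begin outside $J$ and
end outside $I$. Hence $\underline{w_1}=d$ and $\underline{w_2}=w_2$.

For a word $x$, put $\varphi(x)=1$ if $\underline{x}=d$, and $\varphi(x)=0$
otherwise. This defines a linear form on $H^\sharp$.

We first show that $\varphi$ is continuous. The sets
$\{x\mid\underline{x}\leq d\}$ and $\{x\mid\underline{x}<d\}$ are closed under
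taking subwords. By Higman's lemma \cite{Higman}, such a set is defined by finitely
many forbidden subwords. So for some $L$, the value $\varphi(x)$ depends only on
the set of subwords of $x$ of length at most $L$. There are finitely many such
sets, and appending a letter either fixes a set or enlarges it. On the vector
space with these sets as basis, commutators of letters therefore raise the
filtration by cardinality. Thus $\varphi$ vanishes on a power of the commutator
ideal, and extends to $\wH^\sharp$.

By Theorem \ref{paths} for $W^\sharp$, we may regard $\varphi$ as a form on $F$. It
kills the ideal generated by the $\rho_{s't'}$ with $\{s',t'\}\neq\{s,t\}$. Since
$H^\sharp$ is dense in $\wH^\sharp$, it remains to compute
$\varphi(xw_1x')-\varphi(xw_2x')$ for words $x$ and $x'$.

The second term is zero, because $w_2$ is longer than $d$. The first term is $1$
if all letters of $x$ are in $J$ and all letters of $x'$ are in $I$. We claim that
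it is zero otherwise. By symmetry we may assume that $x$ has a letter $z\notin J$.
Suppose that $\underline{xw_1x'}=d$. Then
$d=\underline{w_1}\leq\underline{zw_1}\leq d$. We have $z\neq s$ since $s\in J$, and
$z\neq t$ since $tw_1$ contains $w_2$. So $zw_1$ is reduced, and it has a reduced
expression $adb$ with $a\in W_J$ and $b\in W_I$.

The letter $z$ must occur in $b$, so $z\in I\setminus J$. On the other hand, the
only braid moves available in $zw_1$ take $z$ past letters which commute with it.
In $adb$ the letter $z$ follows $d$, so it has passed the initial $s$ of $w_1$ and
at least one $t$. Hence $z$ commutes with $s$ and $t$. This contradicts the
assumption that $\{s,t\}$ is critical.
\end{proof}

\begin{theorem}\label{minimal}
Let $\fJ_Q=\sigma(\fJ)$ and let $\fm_Q$ be the arrow ideal of $k\pa{Q}$. The
relations {\rm (R1)} and {\rm (R2)} form a basis of
$\fJ_Q/(\fm_Q\fJ_Q+\fJ_Q\fm_Q)$.
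\end{theorem}
\begin{proof}
They span, by Theorem \ref{gabriel}. Fix $I$ and $J$, and suppose that a linear
combination of the relations from $I$ to $J$ lies in $\fm_Q\fJ_Q+\fJ_Q\fm_Q$.

Let $\{s,t\}$ be critical, and let $\varphi$ be as in Lemma \ref{form}. The kernel
of $\sigma$ lies in the ideal generated by the $\rho_{s't'}$ with $m_{s't'}=2$, so
$\varphi$ factors through $\sigma$. Moreover, $\varphi$ kills $\fm\fJ+\fJ\fm$. By
\eqref{class}, it takes the value $\pm1$ on $r^{st}_{JI}$ and zero on the other
relations from $I$ to $J$. Hence only relations (R1) occur in the combination.

The combination lies in $\fm_Q^3$, so it suffices to show that the quadratic parts
of the relations (R1) are linearly independent. We have
$\sigma(r^{s_it_i}_{JI})=\sigma(r^{s_it_i}_{JI}-r^{s_0t_0}_{JI})$. Its quadratic
part is the sum of the paths $I\to K\to J$ in $Q$ with $s_i\in K$, minus the sum
of those with $s_0\in K$. For $1\leq i\leq h$, let $K_i$ be the union of $I\cap J$
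and the vertex set of $C_i$. No edge of $C(I,J)$ leaves $C_i$, and $s_0,t_0$ lie
outside $C_i$. So $I\to K_i$ and $K_i\to J$ are arrows of $Q$. The set $K_i$
contains $s_i$ and no other $s_j$. Thus the path $I\to K_i\to J$ occurs in the
$i$th relation and in no other.
\end{proof}

This completes the proof of Theorem \ref{B}. Reduction modulo $\fn$ shows that,
over any $R$, no relation can be omitted from Theorem \ref{gabriel}.

\section{Symmetric groups and other examples}

In this section we make the list of relations explicit for $W=S_r$, with
$S=\{1,\dots,r-1\}$. Call a set of consecutive integers \emph{alternating} for
$(I,J)$ if its elements lie alternately in $I\setminus J$ and $J\setminus I$. A
\emph{block} is an alternating set with two or three elements.

\begin{corollary}\label{typeA}
Let $W=S_r$ and $I,J\subseteq S$.
\begin{itemize}
\item[i)] There is an arrow $I\to J$ in $Q$ if and only if $I\sd J$ is a block.
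\item[ii)] There is one relation {\rm (R1)} from $I$ to $J$ if $I\sd J$ is a
disjoint union of two blocks and is not an alternating set with four elements.
Otherwise there is none.
\item[iii)] There is one relation {\rm (R2)} from $I$ to $J$ for each
$1\leq i\leq r-2$ such that $I$ contains exactly one of $i,i+1$ and
$I\sd J\subseteq\{i-1,i+2\}$.
\end{itemize}
\end{corollary}
\begin{proof}
Parts i) and iii) restate the definitions. Three components of $C(I,J)$
containing edges would give a hexagon in the Coxeter diagram, so $h(I,J)\leq1$.
Suppose that $h(I,J)=1$, and let $C'$ be the complement of $C_0$ in $I\sd J$. Then
$(C_0\cap J)\cup(C'\cap I)$ and $(C_0\cap I)\cup(C'\cap J)$ span complete
bipartite subgraphs of the diagram, with non-empty parts. So both are blocks.

Conversely, suppose that $I\sd J$ is the disjoint union of blocks $B$ and $B'$.
Every edge of $C(I,J)$ joins $B\cap J$ to $B'\cap I$, or $B\cap I$ to $B'\cap J$.
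The edges of each kind lie in one component, and edges of different kinds lie in
different components. Both kinds occur unless $B\cup B'$ is an alternating set
with four elements.
\end{proof}

\begin{example}
For $r=4$, the vertices $\emptyset$ and $S$ are isolated. The other six vertices
form the double of a quiver of type $\widetilde{\mathbb{D}}_5$, with branch points
$\{2\}$ and $\{1,3\}$. There are no relations (R1) and sixteen relations (R2).

For $r=5$, write $13$ for $\{1,3\}$, and so on. The arrow $13\to24$ of $\tQ$ is not
in $Q$, and \eqref{recursion} replaces it by $-(13\to14\to24)$ plus longer paths.
The relation (R2) from $2$ to $24$ for the critical pair $\{2,3\}$ is then
$$(2\to3\to24)+(2\to13\to23\to24)-(2\to13\to14\to24)+\cdots,$$
where the omitted paths have length at least four.
\end{example}

\begin{example}\label{affine}
Let $W$ be an irreducible affine Weyl group not of type
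$\widetilde{\mathbb{A}}_1$. Let $R=k$ be algebraically closed of characteristic
$p$, and let $q=0$. Then $H$ is the Iwahori--Hecke algebra of a split simply
connected $p$-adic group. Its simple supersingular modules are the $\chi_I$ with
$I\neq\emptyset,S$ \cite{Ollivier}. The first extension groups between them were
computed by Abe \cite{Abe}. By Theorem \ref{gabriel}, the finite length modules
with supersingular composition factors are the finite dimensional nilpotent
representations of $Q$ which satisfy (R1) and (R2) and vanish at the isolated
vertices $\emptyset$ and $S$.
\end{example}

\section{The basic algebras of $q$-Schur algebras}

In this section we prove Theorem \ref{C}. We return to general $R$ and $q$, and
take $W=S_r$. Let $\Lambda$ be the set of sequences
$\lambda=(\lambda_1,\dots,\lambda_n)$ of non-negative integers with sum $r$. Let
$K(\lambda)$ be the complement in $S$ of the set of partial sums of $\lambda$. We
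write $\pi_\lambda$ for $\pi_{K(\lambda)}$, and similarly $e^\lambda$, $G_\lambda$
and $\Gamma_\lambda$. The $q$-Schur algebra \cite{DJ} is
$$S_q(n,r)=\mathrm{End}_H\Big(\bigoplus_{\lambda\in\Lambda}\pi_\lambda H\Big)
=\bigoplus_{\lambda,\mu\in\Lambda}\pi_\mu H\pi_\lambda.$$

Let $\Sigma$ be the quiver with vertex set $\Lambda$ and the following arrows,
whenever the target lies in $\Lambda$. The arrow $E_i$ starting at $\lambda$ moves
one unit from $\lambda_{i+1}$ to $\lambda_i$, and has weight $[\lambda_i+1]$. The
arrow $F_i$ starting at $\lambda$ moves one unit from $\lambda_i$ to
$\lambda_{i+1}$, and has weight $[\lambda_{i+1}+1]$. Here
$[l]=1+q+\cdots+q^{l-1}$. Let $1_\lambda$ be the trivial path at $\lambda$.

\begin{theorem}[Jensen--Su]\label{JSthm}
Send each arrow $\lambda\to\mu$ of weight $c$ to $c\,\pi_\mu\pi_\lambda$. This
identifies $S_q(n,r)$ with the path algebra $R\Sigma$ modulo the relations
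\begin{gather*}
E_i^2E_{i+1}-[2]E_iE_{i+1}E_i+qE_{i+1}E_i^2,\qquad
qE_{i+1}^2E_i-[2]E_{i+1}E_iE_{i+1}+E_iE_{i+1}^2,\\
qF_i^2F_{i+1}-[2]F_iF_{i+1}F_i+F_{i+1}F_i^2,\qquad
F_{i+1}^2F_i-[2]F_{i+1}F_iF_{i+1}+qF_iF_{i+1}^2,\\
E_iE_j-E_jE_i\quad\text{and}\quad F_iF_j-F_jF_i\quad\text{for }|i-j|>1,\\
E_iF_j-F_jE_i-\delta_{ij}\big([\lambda_i]-[\lambda_{i+1}]\big)1_\lambda,
\end{gather*}
each taken with a given starting vertex $\lambda$.
\end{theorem}

This is \cite[Theorem 5.6]{JS}, in the numbering of the first arXiv version, written
in terms of $H$ rather than flags. It is proved there over the localisation of
$\mathbb{Z}[q]$ at $1+q\mathbb{Z}[q]$, and this ring maps to $R$.

Let $\U$ be the set of all $I\subseteq S$ with $|I|\geq r-n$. These are exactly the
sets $K(\lambda)$, and every set containing a member of $\U$ is in $\U$. Put
$$A=\bigoplus_{I,J\in\U}f_JHf_I\subseteq H'.$$
For an algebra $B$ with orthogonal idempotents $e_I$, $I\in\U$, let $B^\Lambda$ be
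the matrix algebra $\bigoplus_{\lambda,\mu}e^\mu Be^\lambda$. By Corollary
\ref{theta}, there is an isomorphism $S_q(n,r)\simeq A^\Lambda$ under which
\begin{equation}\label{closed}
\pi_\mu\pi_\lambda\mapsto\Gamma_\mu^{-1}\Gamma e^\lambda.
\end{equation}
So $A$ is the basic algebra of $S_q(n,r)$. Let $\tQ_\U$ and $Q_\U$ be the full
subquivers of $\tQ$ and $Q$ on $\U$. The recursion \eqref{recursion} can leave
$\U$, and the next lemma provides a replacement.

\begin{lemma}\label{level}
Let $I\to J$ be an arrow of $\tQ_\U$ which is not in $Q$. There is a set
$K=K(I,J)\in\U$ with $K\not\subseteq I$ and $K\not\subseteq J$ such that
$f_Jf_I=f_J\pi_Kf_I$.
\end{lemma}
\begin{proof}
We construct $K$ so that each of its connected components in the Coxeter diagram is
contained in $I$ or in $J$. This suffices, because $\pi_K$ is the product of the
commuting idempotents of its components, and each of these fixes $f_I$ on the left
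or $f_J$ on the right. The required properties of $K$ are now symmetric in $I$ and
$J$. So we may assume that $a=\min(I\sd J)$ lies in $J$.

If $I\setminus J$ has an element greater than $a+1$, take
$$K=(J\cap[1,a])\cup(I\cap[a+2,r-1]).$$
Otherwise $I\setminus J=\{a+1\}$. As the arrow is not in $Q$, the element
$b=\max(I\sd J)$ lies in $J$ and satisfies $b\geq a+3$. Then take
$$K=(I\cap[1,b-2])\cup(J\cap[b,r-1]).$$
In both cases $K$ meets both $I\setminus J$ and $J\setminus I$, its components are
as required, and $|K|\geq|I|$.
\end{proof}

For each such arrow, let $z_{JI}$ be the sum of all paths from $I$ to $J$ in $\tQ_\U$
whose intermediate vertices all contain $K(I,J)$. It equals $g_{JI}$ plus longer
paths. As in Section 4, there is a continuous surjection
$$\sigma':R\pa{\tQ_\U}\to R\pa{Q_\U}$$
which is the identity on $Q_\U$ and whose kernel is generated by the $z_{JI}$. It is
computed by the recursion $\sigma'(g_{JI})=-\sigma'(z_{JI}-g_{JI})$.

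Let $G$ now denote $1$ minus the sum of the arrows of $\tQ_\U$. Define a
homomorphism $\kappa:R\Sigma\to R\pa{Q_\U}^\Lambda$ by sending $1_\lambda$ to
$e^\lambda$, and an arrow $\lambda\to\mu$ of weight $c$ to
$$c\,\sigma'\big(G_\mu^{-1}Ge^\lambda\big).$$

\begin{theorem}\label{schur}
The basic algebra $A$ of $S_q(n,r)$ is isomorphic to $R\pa{Q_\U}$ modulo the
relations
$$e_J\,\kappa(\rho)\,e_I,$$
where $\rho$ runs over the relations of Theorem \ref{JSthm}, and where
$I\supseteq K(\lambda)$ and $J\supseteq K(\mu)$ if $\rho$ goes from $\lambda$ to
$\mu$. Modulo $\fn$, these relations involve only paths of length at least two.
\end{theorem}
\begin{proof}
The map $g_{JI}\mapsto-f_Jf_I$ defines a homomorphism $R\pa{\tQ_\U}\to A$, which
takes $G$ to the restriction of $\Gamma$ to $\U$. With $K=K(I,J)$, we have
$$z_{JI}=e_J\big(GG_K^{-1}G-G\big)e_I,$$
and this maps to $f_J\pi_Kf_I-f_Jf_I=0$. So the homomorphism factors through
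$\sigma'$ and gives $\psi:R\pa{Q_\U}\to A$. By \eqref{closed}, the composite
$\psi^\Lambda\kappa$ is the map in Theorem \ref{JSthm}. Hence $\psi$ kills the
stated relations.

Let $B$ be the quotient of $R\pa{Q_\U}$ by these relations, and write $\psi$ also
for the induced map $B\to A$. By Theorem \ref{JSthm}, $\kappa$ induces a
homomorphism $\bar\kappa:A^\Lambda\to B^\Lambda$ such that
$\psi^\Lambda\bar\kappa$ is the identity. In particular, $\psi$ is surjective.

By Theorem \ref{gabriel}, the elements $f_Jf_I$ belonging to the arrows of $Q$ are
linearly independent in $\rad H'/(\rad^2H'+\fn H')$. Since
$\rad^2A\subseteq\rad^2H'$, those belonging to $Q_\U$ are linearly independent in
$\rad A/(\rad^2A+\fn A)$. This proves the last assertion of the theorem. It also
shows that $\psi$ induces an isomorphism
$$B/(\rad^2B+\fn B)\to A/(\rad^2A+\fn A).$$
The same then holds for $\psi^\Lambda$, and therefore for $\bar\kappa$. By Lemma
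\ref{onto}, $\bar\kappa$ is surjective. So $\psi^\Lambda$ is an isomorphism, and
hence so is $\psi$.
\end{proof}

Theorem \ref{C} is the case $R=k$, $q=0$.

\begin{example}
Let $n=2$ and $r\geq2$. The vertex $S$ is isolated, and the vertices $S\setminus\{i\}$
form the double of a quiver of type $\mathbb{A}_{r-1}$. Let $x_i$ and $y_i$ be the
cycles of length two at $S\setminus\{i\}$ which pass through $S\setminus\{i-1\}$
and $S\setminus\{i+1\}$ respectively, with $x_1=y_{r-1}=0$. The non-zero relations
of Theorem \ref{schur} are
$$[i]\,[r-i+1]\,x_i-[i+1]\,[r-i]\,y_i=\big([i]-[r-i]\big)\,e_{S\setminus\{i\}}.$$
At $q=0$ they become the preprojective relations $x_i=y_i$, in agreement with
\cite{JS}.
\end{example}

\end{document}
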